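\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pscal}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Concavity of Robin solutions under sharp regularity]{Concavity of solutions to Robin problems under sharp boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
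We show that, on every bounded convex domain $\Omega\subset\R^N$ of class $\cC^{2,\alpha}$ with $\alpha>0$, the Robin ground state is strictly log-concave and the Robin torsion function is strictly $\frac12$-concave for large values of the Robin parameter. Uniform convexity is not required, and the threshold depends only on $N$, $\alpha$, the diameter, and the H\"older norm of the second fundamental form. For $\alpha=0$ the statement is false: in every dimension $N\geq2$ there are uniformly convex domains of class $\cC^2$ on which both functions have non-convex superlevel sets for all positive values of the parameter. Thus a conjecture of Andrews, Clutterbuck and Hauer holds in $\cC^{2,\alpha}$ and fails in $\cC^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two classical theorems describe how the convexity of a domain is inherited by solutions of Dirichlet problems: the ground state of the Laplacian is log-concave (Brascamp--Lieb \cite{BL}), and the torsion function has a concave square root (Makar-Limanov \cite{ML} in the plane, Kennington \cite{Ken} in any dimension). These results are now part of a general theory, whose main tools include Korevaar's concavity principle \cite{Kor} and the constant rank theorems of Caffarelli--Friedman \cite{CaFr} and Korevaar--Lewis \cite{KL}. A sharp quantitative form of the Brascamp--Lieb theorem is at the core of the proof of the fundamental gap conjecture by Andrews--Clutterbuck \cite{AC}.

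The picture is different under Robin boundary conditions. Andrews--Clutterbuck--Hauer \cite{ACH} found convex domains whose Robin ground state is not log-concave when the parameter is small. They conjectured that, \emph{on any given bounded convex domain, log-concavity holds for all sufficiently large values of the parameter}.

Crasta--Fragal\`a \cite{CF} proved this conjecture, together with its analogue for the torsion function, on uniformly convex domains of class $\cC^m$ with $[m-\frac N2]\geq4$. They left open whether the regularity and the uniform convexity are needed. Recently Ye--Zhang \cite{YZ} lowered the regularity to $\cC^{3,1}$, and Shi--Sun--Zhang \cite{SSZ} obtained results of the same kind for the $2$-Hessian operator on domains of class $\cC^{3,\gamma}$. All three papers assume uniform convexity, which is what provides concavity in the tangential directions near the boundary.

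In this paper we remove the uniform convexity altogether, and we find the exact regularity, in the H\"older scale, under which the conjecture is true. In particular, we show that it is false in its original generality.

Let $\Omega\subset\R^N$, $N\geq2$, be a bounded convex open set with outer unit normal $\nu$, and let $\beta>0$. The \emph{Robin ground state} is the positive solution with unit $L^2$-norm of
\begin{equation}\label{f:eig}
\begin{cases}
-\Delta u=\lambda^\beta u&\text{in }\Omega,\\
\partial_\nu u+\beta u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
$\lambda^\beta$ being the lowest eigenvalue. The \emph{Robin torsion function} is the solution of
\begin{equation}\label{f:tor}
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
\partial_\nu u+\beta u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Only two geometric quantities enter our estimates:
\begin{itemize}
\item[$\cdot$] the diameter $d(\Omega)$;
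\smallskip
\item[$\cdot$] the H\"older norm of the second fundamental form,
\[
\delta_{2,\alpha}(\Omega):=\max_{x\in\partial\Omega}|S(x)|+\sup_{x,y\in\partial\Omega,\ x\neq y}\frac{|S(x)-S(y)|}{|x-y|^\alpha}\,,
\]
where $S(x)$ is the symmetric $N\times N$ matrix which acts as the differential of $\nu$ on the tangent space at $x$, and satisfies $S(x)\nu(x)=0$.
\end{itemize}

\medskip
Our results are the following.

\begin{theorem}\label{t:eig}
Let $\Omega\subset\R^N$ be a bounded convex domain of class $\cC^{2,\alpha}$, with $\alpha\in(0,1)$. There are positive constants $\beta^*$ and $C$ such that, for $\beta\geq\beta^*$, the Robin ground state $u^\beta$ is strictly log-concave and satisfies
\[
\nabla^2\big(-\log u^\beta\big)\geq\Big(\frac{\pi^2}{d(\Omega)^2}-\frac{C}{\beta^{\alpha/8}}\Big)I>0\qquad\text{in }\overline\Omega .
\]
These constants depend only on $N$, $\alpha$, and on upper bounds for $\delta_{2,\alpha}(\Omega)$ and $d(\Omega)$.
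\end{theorem}

\begin{theorem}\label{t:tor}
Let $\Omega\subset\R^N$ be a bounded convex domain of class $\cC^{2,\alpha}$, with $\alpha\in(0,1)$. There are positive constants $\beta^{**}$ and $c$ such that, for $\beta\geq\beta^{**}$, the Robin torsion function $u^\beta$ is strictly $1/2$-concave and satisfies
\[
\nabla^2\big(-\sqrt{u^\beta}\,\big)\geq c\,\sqrt{u^\beta}\,I>0\qquad\text{in }\overline\Omega .
\]
These constants depend only on $N$, $\alpha$, and on upper bounds for $\delta_{2,\alpha}(\Omega)$ and $d(\Omega)$.
\end{theorem}

\begin{theorem}\label{t:counter}
For every $N\geq2$ and $\omega\in(0,1)$ there is a bounded convex domain $\Omega\subset\R^N$ of class $\cC^2$, with all principal curvatures in $[1-\omega,1+\omega]$, such that, for \emph{every} $\beta>0$, both the Robin ground state and the Robin torsion function have a non-convex superlevel set. The same is true of their restrictions to $\Omega\cap B$, for any ball $B$ centred on $\partial\Omega$. In particular, neither function is log-concave or $1/2$-concave for any $\beta>0$.
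\end{theorem}

Theorems \ref{t:eig} and \ref{t:tor} allow the boundary to contain flat pieces, and to our knowledge they are new even for domains of class $\cC^\infty$. For uniformly convex domains, they show that the thresholds of \cite{CF,YZ} can be taken independent of the least principal curvature. On the other hand, the dependence of $\beta^*$ on $\delta_{2,\alpha}(\Omega)$ cannot be reduced to a dependence on curvature bounds, even among smooth domains (see Remark \ref{r:smooth}).

Let us describe the proofs. Write $\eps=1/\beta$, and let $u$ and $U$ be the Robin and the Dirichlet solution. On $\partial\Omega$ the function $u$ has size $\eps$. If $e$ is a tangent direction in which the curvature vanishes, concavity in the direction $e$ is therefore decided by the terms of order $\eps$ in $\partial^2_{ee}u$. For this reason the $\cC^2$-convergence of $u$ to $U$, on which \cite{CF,YZ} are based, is no longer sufficient. Even the rate $O(\eps)$ proved in those papers would not do, and on $\cC^{2,\alpha}$ domains we only have the rate $O(\eps^\alpha)$.

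We work instead with $w=u-\eps X\cdot\nabla u$, where $X$ extends the inner normal. This function vanishes on $\partial\Omega$, and it was used to derive Sobolev estimates in \cite[Section~3]{CF}. We take as $X$ the harmonic extension of the normal, normalized to have unit length near $\partial\Omega$. With this choice, $w-U$ turns out to be $O(\eps)$ in $\cC^{2,\alpha}$, although $X$ is only of class $\cC^{1,\alpha}$. We then recover $u$ as an exponential average of $w$ along the flow of $X$, by a curved version of the classical formula relating the Robin and Dirichlet problems in a half-space. Averaging the concavity inequality of $U$, tested on suitably tilted directions, gives a one-sided bound for $\partial^2_{ee}u$ with an error $o(\eps)$. The method of continuity is not needed. What we do need is a quantitative concavity of $U$ up to the boundary. For the ground state it is provided by \cite{AC}, and for the torsion function we prove it in the Appendix.

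Theorem \ref{t:counter} rests on an effect which is absent from the Dirichlet problem. In the plane, differentiating the Robin condition along the boundary gives $\partial^2_{\tau\nu}u=-(\beta+\kappa)\,\partial_\tau u$, where $\kappa$ is the curvature. Up to more regular terms, the pure second derivatives are conjugate to the mixed one. Hence, wherever $\partial_\tau u\neq0$, they contain the Hilbert transform of $\kappa$, which may be unbounded from both sides even though $\kappa$ is continuous and positive. The examples in \cite{ACH} are of a different nature, since they come from a perturbation of the Neumann problem on polyhedra.

\smallskip
Two questions remain open:
\begin{itemize}
\item[$\cdot$] Does concavity for large $\beta$ persist when the second fundamental form is only Dini continuous?
\smallskip
\item[$\cdot$] For which convex domains does it hold for every $\beta>0$? (This was asked in \cite{CF}.)
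\end{itemize}

\smallskip
Section \ref{sec:reg} contains Schauder estimates independent of $\beta$, and Section \ref{sec:conv} the comparison with the Dirichlet solutions. The main step is the estimate near the boundary in Section \ref{sec:bdry}. Theorems \ref{t:eig} and \ref{t:tor} are deduced from it in Section \ref{sec:proofs}. Theorem \ref{t:counter} is proved in Section \ref{sec:counter}, which can be read independently. The concavity estimates for Dirichlet problems are in Section \ref{sec:app}.

\bigskip
{\it Notation and standard facts.}

We denote by $\|\cdot\|_k$ and $\|\cdot\|_{k,\alpha}$ the norms of $\cC^k(\overline\Omega)$ and $\cC^{k,\alpha}(\overline\Omega)$, and we set $\rho(x):=\dist(x,\partial\Omega)$. Subscripts such as $z_e$, $z_{en}$ stand for derivatives along \emph{constant} vectors $e$, $n$.

We set $\eps:=1/\beta$ and treat the two problems together. Thus $u$ is the solution of \eqref{f:eig} or \eqref{f:tor}, so that
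\[
-\Delta u=\lambda u+f,\qquad\text{with }(\lambda,f)=(\lambda^\beta,0)\ \text{ or }\ (\lambda,f)=(0,1).
\]
Accordingly, $U$ is the positive Dirichlet ground state with unit $L^2$-norm, or the Dirichlet torsion function. The first two Dirichlet eigenvalues are $\lambda^D$ and $\lambda^D_2$.

If $\Omega$ is of class $\cC^2$, then $u\in W^{2,p}(\Omega)$ for all $p<\infty$ \cite[Section 2.4.2]{Gr}. Hence $u\in\cC^{1,\gamma}(\overline\Omega)$ for all $\gamma<1$, and $u>0$ in $\overline\Omega$ by Hopf's lemma. If $\Omega$ is of class $\cC^{2,\alpha}$, then $u\in\cC^{2,\alpha}(\overline\Omega)$ \cite[Theorem 6.31]{GT}.

We fix $\alpha\in(0,1)$ and $\overline\delta,\overline d>0$, and we set
\[
\cA:=\big\{\text{convex domains }\Omega\subset\R^N\text{ of class }\cC^{2,\alpha}\ :\ \delta_{2,\alpha}(\Omega)\leq\overline\delta,\ d(\Omega)\leq\overline d\,\big\}.
\]
Except in Section \ref{sec:counter}, \emph{all constants, including those implied by $O(\cdot)$, depend only on $N,\alpha,\overline\delta,\overline d$}. The positive constants $C$ and $c$ may change from line to line.

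Let $\Omega\in\cA$. By Blaschke's rolling theorem \cite[Section 3.2]{Sch}, at each $x_0\in\partial\Omega$ there is an inner tangent ball of radius $R:=1/\overline\delta$. In particular $\lambda^\beta\leq\lambda^D\leq C$, and
\begin{equation}\label{f:roll}
\rho\big(x_0-s\nu(x_0)\big)=s\qquad\text{for }0\leq s\leq R .
\end{equation}
By convexity, near $x_0$ the boundary is a graph over the ball of radius $R/2$ of the tangent hyperplane, with slope at most $C$ and hence with $\cC^{2,\alpha}$-norm at most $C$. Consequently, the following classical estimates hold uniformly in $\cA$, for $z\in\cC^2(\Omega)\cap\cC(\overline\Omega)$:
\begin{align}
\|z\|_{1,\alpha}&\leq C\big(\|\Delta z\|_{L^\infty}+\|z\|_{\cC^{1,\alpha}(\partial\Omega)}\big),\label{E1}\\
\|z\|_{2,\alpha}&\leq C\|\Delta z\|_{0,\alpha}&&\text{if }z=0\text{ on }\partial\Omega,\label{E2}\\
\|z\|_{2,\alpha}&\leq C\big(\|z\|_0+\|\Delta z\|_{0,\alpha}+\|\partial_\nu z\|_{\cC^{1,\alpha}(\partial\Omega)}\big)&&\text{if }z\in\cC^{2,\alpha}(\overline\Omega),\label{E3}\\
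\|z\|_{2}&\leq\eta\|z\|_{2,\alpha}+C(\eta)\|z\|_{L^2}&&\text{for every }\eta>0.\label{E4}
\end{align}
In \eqref{E1} and \eqref{E2}, the left-hand side is finite whenever the right-hand side is. We refer to \cite{GT}: Theorems 8.16, 8.33, 8.34 for \eqref{E1}; Theorems 3.7, 6.6, 6.14 for \eqref{E2}; Theorem 6.30 for \eqref{E3}; Lemma 6.35 for \eqref{E4}, where the sup norm is in turn interpolated between $\cC^1$ and $L^2$. We also use the interior estimate \cite[Theorem 3.9]{GT}
\begin{equation}\label{E5}
|\nabla z(x)|\leq C\Big(r^{-1}\osc_{B_r(x)}z+r\sup_{B_r(x)}|\Delta z|\Big)\qquad\text{if }B_r(x)\subset\Omega .
\end{equation}
Finally, both Dirichlet solutions satisfy
\begin{equation}\label{f:U}
\|U\|_{2,\alpha}\leq C,\qquad\min_{\partial\Omega}|\nabla U|\geq c,\qquad U\geq c\rho\quad\text{in }\Omega .
\end{equation}
The first bound follows from \eqref{E2} and \eqref{E4}. The second one is a quantitative Hopf lemma, see \cite[Appendix]{CF}. Together they give the third one in a strip $\{\rho\leq c\}$, and then in all of $\Omega$ because $U$ is superharmonic.

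\section{Uniform Schauder estimates}\label{sec:reg}

The aim of this section is the following bound, in which the constant does not depend on the Robin parameter.

\begin{theorem}\label{t:reg}
Let $\Omega\in\cA$ and $\beta\geq1$. Then the Robin ground state and the Robin torsion function satisfy $\|u\|_{2,\alpha}\leq C$.
\end{theorem}

\begin{remark}
On domains of class $\cC^{3,\alpha}$, a Schauder estimate uniform in $\beta$ is proved in \cite{SSZ} for general linear operators, by Fourier analysis in a half-space. We give a different argument, which works with one derivative less and produces the representation formula needed in Section \ref{sec:bdry}.
\end{remark}

We first construct the extension of the inner normal.

\begin{lemma}\label{l:X}
There is a constant $T\in(0,1]$ with the following property. For every $\Omega\in\cA$ there is a vector field $X\in\cC^{1,\alpha}(\overline\Omega;\R^N)$, smooth in $\Omega$, such that $X=-\nu$ on $\partial\Omega$ and
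\begin{equation}\label{f:X}
|X|=1\ \text{ in }\{\rho<5T\},\qquad\|X\|_{1,\alpha}+\|\Delta X\|_{0,\alpha}\leq C,\qquad|\nabla^2X|\leq C\rho^{\alpha-1}.
\end{equation}
For $t\in[0,T]$, its flow $\Phi_t$ maps $\Omega$ into $\Omega$ and satisfies $\|\nabla\Phi_t\|_{0,\alpha}\leq C$. Moreover, if $x\in\Omega$, $\rho(x)\leq T$, $x_0$ is a point of $\partial\Omega$ nearest to $x$, and $s:=\rho(x)+t$, then
\begin{equation}\label{f:flow}
\Phi_t(x)=x_0-s\nu(x_0)+O(s^2),\qquad s/2\leq\rho(\Phi_t(x))\leq2s .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the harmonic extension of $-\nu$. By \eqref{E1} we have $\|Y\|_{1,\alpha}\leq C$. Applying \eqref{E5} to $\partial_iY$ in $B_{\rho(x)}(x)$, we get $|\nabla^2Y|\leq C\rho^{\alpha-1}$. Fix a smooth map $\Pi\colon\R^N\to\R^N$ with $\Pi(p)=p/|p|$ for $|p|\geq1/2$, and set $X:=\Pi(Y)$. Since $Y$ is harmonic,
\[
\Delta X=\sum_{i=1}^N\nabla^2\Pi(Y)[\partial_iY,\partial_iY],
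\]
which is bounded in $\cC^{0,\alpha}$. As $|Y|\geq1-C\rho$, we obtain \eqref{f:X} for $T$ small.

The field $X$ points strictly inward on $\partial\Omega$, so its flow is defined for all $t\geq0$ and preserves $\Omega$. The matrix $J=\nabla\Phi_t$ solves $\partial_tJ=\nabla X(\Phi_t)J$, with $J=I$ at $t=0$. For $t\leq1$, Gronwall's lemma gives first $|J|\leq C$, so that $\Phi_t$ is $C$-Lipschitz, and then $|J(x)-J(y)|\leq C|x-y|^\alpha$.

Finally, $x=x_0-\rho(x)\nu(x_0)$ and $|\Phi_t(x)-x_0|\leq Cs$, whence $|X(\Phi_t(x))+\nu(x_0)|\leq Cs$. Integration in $t$ gives the first part of \eqref{f:flow}. By \eqref{f:roll}, it implies $\rho(\Phi_t(x))=s+O(s^2)$ if $2T\leq R$. The second part follows after decreasing $T$.
\end{proof}

For $z\in\cC^1(\Omega)$ and $x\in\Omega$, integrating the derivative of $t\mapsto e^{-t/\eps}z(\Phi_t(x))$ gives
\begin{equation}\label{f:rep}
z(x)=\frac1\eps\int_0^Te^{-t/\eps}\,\big(z-\eps X\cdot\nabla z\big)(\Phi_t(x))\,dt+e^{-T/\eps}z(\Phi_T(x)).
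\end{equation}
From now on we set
\[
w:=u-\eps X\cdot\nabla u,\qquad g:=\Delta X\cdot\nabla u+2\sum_{i=1}^N\partial_iX\cdot\nabla\partial_iu .
\]
Since $\Delta(X\cdot\nabla u)=g-\lambda X\cdot\nabla u$, and by the Robin condition, we have
\begin{equation}\label{f:w}
-\Delta w=\lambda w+f+\eps g\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Set $L:=1+\|u\|_2$. Let $V$ be the solution of $-\Delta V=\lambda u+f$ in $\Omega$ which vanishes on $\partial\Omega$. By \eqref{E2}, $\|V\|_{2,\alpha}\leq CL$. By \eqref{f:w}, the function $w-V$ vanishes on $\partial\Omega$ and
\[
|\Delta(w-V)|=\eps\,|g-\lambda X\cdot\nabla u|\leq C\eps L .
\]
Thus \eqref{E1} yields $\|w-V\|_{1,\alpha}\leq C\eps L$. It follows that $z:=u-V$ satisfies
\[
\|z-\eps X\cdot\nabla z\|_{1,\alpha}=\|w-V+\eps X\cdot\nabla V\|_{1,\alpha}\leq C\eps L,\qquad\|z\|_{1,\alpha}\leq CL .
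\]
By Lemma \ref{l:X}, composition with $\Phi_t$ is bounded on $\cC^{1,\alpha}(\overline\Omega)$, uniformly for $t\in[0,T]$. Since $e^{-T/\eps}\leq C\eps$, formula \eqref{f:rep} gives $\|z\|_{1,\alpha}\leq C\eps L$.

On $\partial\Omega$ we have $\partial_\nu u=-u/\eps=-z/\eps$. Therefore $\|\partial_\nu u\|_{\cC^{1,\alpha}(\partial\Omega)}\leq CL$, and \eqref{E3} gives $\|u\|_{2,\alpha}\leq C(1+\|u\|_2)$. By \eqref{E4} we conclude that
\[
\|u\|_{2,\alpha}\leq C\big(1+\|u\|_{L^2}\big).
\]
For the ground state, $\|u\|_{L^2}=1$. For the torsion function, place the origin in $\Omega$. As $\eps\leq1$, the function $(\overline d^{\,2}+2\overline d-|x|^2)/(2N)$ is a supersolution of \eqref{f:tor}, and so $0<u\leq C$.
\end{proof}

\section{Comparison with the Dirichlet solutions}\label{sec:conv}

We now show that $u$ and $U$ differ by $\eps X\cdot\nabla u$, up to a remainder which is $O(\eps)$ in $\cC^{2,\alpha}$ and vanishes on the boundary. Both properties of the remainder will be used.

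\begin{theorem}\label{t:conv}
There is a constant $\eps_0\in(0,1]$ such that, for $\Omega\in\cA$ and $\eps\leq\eps_0$, both the ground states and the torsion functions satisfy
\begin{equation}\label{f:exp}
u=U+\eps X\cdot\nabla u+\eps\zeta,\qquad\text{with }\ \zeta=0\text{ on }\partial\Omega,\quad\|\zeta\|_{2,\alpha}\leq C .
\end{equation}
Moreover,
\begin{equation}\label{f:conv}
\|u-U\|_{1,\alpha}\leq C\eps,\qquad|\nabla^2(u-U)|\leq C\eps\,(\rho+\eps)^{\alpha-1}\leq C\eps^\alpha\quad\text{in }\Omega .
\end{equation}
\end{theorem}

\begin{proof}
Set $\zeta:=(w-U)/\eps$, which vanishes on $\partial\Omega$. By Theorem \ref{t:reg} and \eqref{f:X}, we have $\|g\|_{0,\alpha}\leq C$. In the torsion case \eqref{f:w} reads $-\Delta\zeta=g$, and \eqref{f:exp} follows from \eqref{E2}.

Consider the ground state. Testing \eqref{f:w} with $U$, we find
\[
(\lambda^D-\lambda^\beta)\int_\Omega wU=\eps\int_\Omega gU .
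\]
Since $0<u\leq C$ and $\|u\|_{L^2}=1$, we have $\int_\Omega u\geq c$. The strip $\{\rho<r\}$ contributes at most $Cr$ to this integral. Fixing $r$ small and using $U\geq c\rho$, we get $\int_\Omega uU\geq c$. Hence $k:=\int_\Omega wU\geq c$ for $\eps_0$ small, and
\begin{equation}\label{f:lambda}
|\lambda^D-\lambda^\beta|\leq C\eps .
\end{equation}
Thus $-\Delta w-\lambda^Dw=\eps\widetilde g$, with $\|\widetilde g\|_{0,\alpha}\leq C$. The function $z:=w-kU\in H^1_0(\Omega)$ solves the same equation and is orthogonal to $U$, so that
\[
(\lambda_2^D-\lambda^D)\int_\Omega z^2\leq\int_\Omega\big(|\nabla z|^2-\lambda^Dz^2\big)=\eps\int_\Omega\widetilde g\,z .
\]
By \cite{AC}, $\lambda_2^D-\lambda^D\geq3\pi^2/d(\Omega)^2$, whence $\|z\|_{L^2}\leq C\eps$. Then $k^2=\|w\|_{L^2}^2-\|z\|_{L^2}^2=1+O(\eps)$. As $k>0$, we infer that $k=1+O(\eps)$ and $\|\zeta\|_{L^2}\leq C$. Since $-\Delta\zeta=\lambda^D\zeta+\widetilde g$, estimates \eqref{E2} and \eqref{E4} give \eqref{f:exp}.

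The first bound in \eqref{f:conv} follows from \eqref{f:exp} and Theorem \ref{t:reg}. Together with \eqref{f:lambda}, it shows that $|\Delta\partial_i(u-U)|\leq C\eps$ (in the torsion case this Laplacian is zero). Applying \eqref{E5} to $\partial_i(u-U)$ in $B_{\rho(x)}(x)$, we obtain $|\nabla^2(u-U)(x)|\leq C\eps\rho(x)^{\alpha-1}$. This is the second bound when $\rho(x)\geq\eps$. We may assume $\eps_0\leq R$. If $\rho(x)<\eps$, by \eqref{f:roll} there is a point $y$ with $\rho(y)=\eps$ and $|x-y|\leq\eps$. Since $\|u-U\|_{2,\alpha}\leq C$, we get $|\nabla^2(u-U)(x)|\leq|\nabla^2(u-U)(y)|+C\eps^\alpha\leq C\eps^\alpha$.
\end{proof}

\section{Convexity estimates near the boundary}\label{sec:bdry}

Let $\theta:=1$ in the case of the ground state, and $\theta:=1/2$ in the case of the torsion function. For a positive function $z$, set
\begin{equation}\label{f:H}
H[z]:=-\frac{\nabla^2z}{z}+\theta\,\frac{\nabla z\otimes\nabla z}{z^2}=
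\begin{cases}
\nabla^2(-\log z)&\text{if }\theta=1,\\
2z^{-1/2}\,\nabla^2(-\sqrt z\,)&\text{if }\theta=1/2 .
\end{cases}
\end{equation}
The next result says that, near the boundary, a lower bound for $H[U]$ is inherited by $H[u]$ with a small loss.

\begin{proposition}\label{p:bdry}
There are constants $h_0,C>0$ with the following property. Let $\Omega\in\cA$, and assume that $H[U]\geq mI$ in $\Omega$ for some $m\geq0$. If $x\in\Omega$ and $h:=\rho(x)+\eps\leq h_0$, then
\[
H[u](x)\geq\big(m-Ch^{\alpha/2}\big)I .
\]
\end{proposition}

\begin{proof}
We take $h_0\leq\min\{T,\eps_0\}$, and we decrease it finitely many times below. Evaluating $H[U]$ at a maximum point of $U$ and using \eqref{f:U}, we see that $m\leq C$.

Let $x_0$ be a point of $\partial\Omega$ nearest to $x$, let $n:=-\nu(x_0)$, and let $e$ be any unit vector orthogonal to $n$. Set
\[
a:=U_n(x_0),\qquad b:=U_{en}(x_0),\qquad\kappa:=\pscal{S(x_0)e}{e},
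\]
so that $c\leq a\leq C$, $|b|\leq C$ and $0\leq\kappa\leq\overline\delta$. If $z\in\cC^2(\overline\Omega)$ vanishes on $\partial\Omega$, differentiating twice along the boundary gives
\begin{equation}\label{f:zee}
z_e(x_0)=0,\qquad z_{ee}(x_0)=-\kappa\,z_n(x_0).
\end{equation}
Moreover $X_e(x_0)=-S(x_0)e$. By convexity $0\leq S(x_0)\leq\overline\delta I$, and therefore
\begin{equation}\label{f:Xe}
|X_e(x_0)|^2\leq\overline\delta\,\kappa .
\end{equation}

For $t\in[0,T]$ we write $y_t:=\Phi_t(x)$ and $s:=\rho(x)+t$. By Lemma \ref{l:X}, $|X|=1$ in a neighbourhood of $y_t$, so that
\begin{equation}\label{f:unit}
X_e\cdot X=0,\qquad X_{ee}\cdot X=-|X_e|^2\qquad\text{at }y_t .
\end{equation}
By \eqref{f:flow} and \eqref{f:conv} we also have
\begin{equation}\label{f:grad}
\nabla u(y_t)=a\,n+O(s+\eps)=a\,X(y_t)+O(s+\eps).
\end{equation}
Finally, since $h\min\{1,t/\eps\}\leq s\leq h(1+t/\eps)$ and $e^{-T/\eps}\leq C\eps^2$,
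\begin{equation}\label{f:mom}
\frac1\eps\int_0^Te^{-t/\eps}s\,dt=h+O(\eps^2),\qquad
\frac1\eps\int_0^Te^{-t/\eps}s^\gamma\,dt\leq Ch^\gamma\quad\text{for }\gamma\in\{\alpha-1,\alpha,\alpha+1\}.
\end{equation}

\medskip
{\it Step 1 (tilted directions).} Let $z$ be a positive function and $\sigma\in\R$. At any given point, the vector $\xi=e+\sigma z\,n$ satisfies
\begin{equation}\label{f:form}
\pscal{H[z]\xi}{\xi}=-\frac{z_{ee}}{z}+p_z(\sigma),\qquad
p_z(\sigma):=-2\sigma z_{en}-\sigma^2z\,z_{nn}+\theta\Big(\frac{z_e}{z}+\sigma z_n\Big)^2 .
\end{equation}
We compare $p_U$ and $p_u$ with the polynomial
\begin{equation}\label{f:p}
p(\sigma):=-2\sigma b+\theta\Big(\frac ba+\sigma a\Big)^2=p_*+\theta a^2(\sigma-\sigma_*)^2 .
\end{equation}
Here $\sigma_*$ and $p_*$ are its minimum point and its minimum value, and $|\sigma_*|+|p_*|\leq C$.

By \eqref{f:flow} and Taylor's formula at $x_0$, at the point $y_t$ we have
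\[
U=as+O(s^2),\qquad U_e=bs+O(s^{1+\alpha}),\qquad U_n=a+O(s),\qquad U_{en}=b+O(s^\alpha).
\]
Also $U(y_t)\geq cs$, by \eqref{f:U} and \eqref{f:flow}. Hence $U_e/U=b/a+O(s^\alpha)$, and
\begin{equation}\label{f:pU}
|p_U(\sigma)-p(\sigma)|\leq Cs^\alpha(1+\sigma^2)\qquad\text{at }y_t .
\end{equation}

At the point $x=y_0$, both $\zeta$ and $\zeta_e$ are $O(\rho(x))$, because they vanish at $x_0$. By \eqref{f:conv} we have $u_n=a+O(h)$ and $u_{en}=b+O(h^\alpha)$. Moreover $X=n+O(h)$, and $X_e\cdot\nabla u=O(h)$ by \eqref{f:unit} and \eqref{f:grad}. Thus \eqref{f:exp} gives, at $x$,
\begin{equation}\label{f:ux}
\begin{aligned}
u&=U+\eps X\cdot\nabla u+\eps\zeta=ah+O(h^2),\\
u_e&=U_e+\eps X\cdot\nabla u_e+\eps X_e\cdot\nabla u+\eps\zeta_e=bh+O(h^{1+\alpha}).
\end{aligned}
\end{equation}
For $h_0$ small it follows that $u_e/u=b/a+O(h^\alpha)$, and
\begin{equation}\label{f:pu}
|p_u(\sigma)-p(\sigma)|\leq Ch^\alpha(1+\sigma^2)\qquad\text{at }x .
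\end{equation}

\medskip
{\it Step 2 (an averaging formula).} We claim that
\begin{equation}\label{f:aver}
u_{ee}(x)=\frac1\eps\int_0^Te^{-t/\eps}\,U_{ee}(y_t)\,dt+O\big(\eps\sqrt\kappa+\eps h^\alpha\big).
\end{equation}
Differentiating \eqref{f:exp} twice in $\Omega$, where all functions are smooth, we get
\[
u_{ee}-\eps X\cdot\nabla u_{ee}=U_{ee}+\eps E,\qquad E:=\zeta_{ee}+2X_e\cdot\nabla u_e+X_{ee}\cdot\nabla u .
\]
We estimate the three terms of $E$ at $y_t$. By \eqref{f:zee} applied to $\zeta$, and by \eqref{f:Xe},
\[
|\zeta_{ee}|\leq C(\kappa+s^\alpha),\qquad|X_e\cdot\nabla u_e|\leq C|X_e|\leq C(\sqrt\kappa+s^\alpha).
\]
The vector $X_{ee}$ may be as large as $s^{\alpha-1}$, but its component along $X$ is controlled by \eqref{f:unit}. Using \eqref{f:grad}, \eqref{f:X} and \eqref{f:flow}, we obtain
\[
|X_{ee}\cdot\nabla u|\leq a|X_e|^2+Cs^{\alpha-1}(s+\eps).
\]
Altogether, $|E(y_t)|\leq C(\sqrt\kappa+s^\alpha+\eps s^{\alpha-1})$. Now \eqref{f:aver} follows from \eqref{f:rep} with $z=u_{ee}$, from \eqref{f:mom}, and from $\eps\leq h\leq1$.

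\medskip
{\it Step 3 (the tangential second derivative).} We claim that
\begin{equation}\label{f:tang}
-\frac{u_{ee}(x)}{u(x)}\geq m-p_*-Ch^{\alpha/2}.
\end{equation}
We test the inequality $H[U](y_t)\geq mI$ on the vector $e+\sigma_*U(y_t)n$, whose length is at least $1$. By \eqref{f:form} and \eqref{f:pU},
\[
-U_{ee}(y_t)\geq(m-p_*-Cs^\alpha)\,U(y_t)\geq(m-p_*)\,as-Cs^{1+\alpha}.
\]
We insert this in \eqref{f:aver}, use \eqref{f:mom}, and divide by $u(x)=ah+O(h^2)$. The result is
\begin{equation}\label{f:flat}
-\frac{u_{ee}(x)}{u(x)}\geq m-p_*-C\big(\sqrt\kappa+h^\alpha\big).
\end{equation}
On the other hand, by \eqref{f:zee} applied to $U$ and by \eqref{f:conv}, there is a constant $C_1$ such that
\begin{equation}\label{f:curved}
-u_{ee}(x)\geq a\kappa-C_1h^\alpha .
\end{equation}
If $a\kappa\leq(C_1+1)h^\alpha$, then \eqref{f:tang} follows from \eqref{f:flat}. Otherwise \eqref{f:curved} gives $-u_{ee}(x)/u(x)\geq ch^{\alpha-1}$. This exceeds $m-p_*$ if $h_0$ is small, so \eqref{f:tang} holds in this case too.

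\medskip
{\it Step 4 (conclusion).} Let $\sigma\in\R$ and $\xi:=e+\sigma u(x)n$. By \eqref{f:ux}, $1\leq|\xi|^2\leq1+Ch^2\sigma^2$. Combining \eqref{f:form}, \eqref{f:p}, \eqref{f:pu} and \eqref{f:tang}, we find
\[
\pscal{H[u](x)\xi}{\xi}-m|\xi|^2\geq\theta a^2(\sigma-\sigma_*)^2-Ch^\alpha\sigma^2-Ch^{\alpha/2}.
\]
Since $\sigma^2\leq2(\sigma-\sigma_*)^2+C$, for $h_0$ small the right-hand side is at least $-Ch^{\alpha/2}$, and hence at least $-Ch^{\alpha/2}|\xi|^2$. All constants are independent of $e$ and $\sigma$. Every vector not parallel to $n$ is a multiple of some $\xi$ of this form, and the remaining direction is obtained by continuity.
\end{proof}

\section{Proof of Theorems \ref{t:eig} and \ref{t:tor}}\label{sec:proofs}

Let $\Omega\in\cA$. By Theorem \ref{t:dir} in the Appendix, $H[U]\geq mI$ in $\Omega$, where $m=\pi^2/d(\Omega)^2$ for the ground state and $m$ is a positive constant for the torsion function. We claim that, when $\eps$ is smaller than a suitable constant,
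\begin{equation}\label{f:final}
H[u]\geq\big(m-C\eps^{\alpha/8}\big)I\qquad\text{in }\overline\Omega .
\end{equation}

Set $r:=\eps^{1/4}$. At the points of $\Omega$ where $\rho\leq r$ we have $\rho+\eps\leq2r\leq h_0$, and \eqref{f:final} is given by Proposition \ref{p:bdry}. At the points where $\rho\geq r$, estimates \eqref{f:U} and \eqref{f:conv} give
\[
\min\{u,U\}\geq cr,\qquad|u-U|+|\nabla(u-U)|\leq C\eps,\qquad|\nabla^2(u-U)|\leq C\eps/r .
\]
Since $u$ and $U$ are bounded in $\cC^2(\overline\Omega)$, at these points
\[
\big|H[u]-H[U]\big|\leq C\eps/r^3=C\eps^{1/4}\leq C\eps^{\alpha/8}.
\]
This proves \eqref{f:final} in $\Omega$. It extends to $\overline\Omega$ because $u$ is positive and of class $\cC^2$ there.

In both cases $m$ is bounded from below by a positive constant. So the factor in \eqref{f:final} is at least $m/2$ as soon as $\beta$ exceeds a threshold depending only on $N,\alpha,\overline\delta,\overline d$. In view of \eqref{f:H}, both theorems follow. \qed

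\section{Proof of Theorem \ref{t:counter}}\label{sec:counter}

We identify $\R^2$ with $\mathbb C$, and we write $\partial=\frac12(\partial_1-i\partial_2)$, $\overline\partial=\frac12(\partial_1+i\partial_2)$. We denote by $\D$ the unit disc, and by $\Gamma:=\partial\D\cap\{\im z>0\}$ the open upper half circle. In this section, constants may depend on all the data.

We need two lemmas. The first one condenses on a dense set the singularity of the classical example of a continuous function with unbounded conjugate. The second one is a pointwise Schauder estimate.

\begin{lemma}\label{l:P}
There is a holomorphic function $P$ in $\D$, with $P(0)=0$ and $P(\overline z)=\overline{P(z)}$, such that:
\begin{itemize}
\item[(a)] $\re P$ extends continuously to $\overline\D$, and $|P(z)|\leq C(1-|z|)^{-1/4}$;
\item[(b)] both sets $\Gamma_\pm:=\{z\in\Gamma:\ \im P(rz)\to\pm\infty\text{ as }r\uparrow1\}$ are dense in $\Gamma$.
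\end{itemize}
\end{lemma}

\begin{proof}
For $z\in\overline\D\setminus\{1\}$, the principal value of $\log\frac6{1-z}$ has real part larger than $1$ and imaginary part in $(-\frac\pi2,\frac\pi2)$. Hence $\ell(z):=\log\log\frac6{1-z}$ is holomorphic near $\overline\D\setminus\{1\}$, and it satisfies $|\im\ell|\leq\pi/2$ and $|\ell(z)|\leq C(1-|z|)^{-1/4}$. As $z\to1$, we have $\im\ell\to0$ and $\re\ell\to+\infty$.

Choose distinct points $z_k\in\Gamma$, $k\geq1$, such that $\{z_{2k}\}$ and $\{z_{2k+1}\}$ are both dense in $\Gamma$. Set
\[
P_k(z):=i(-1)^k\big[\ell(\overline{z_k}\,z)-\ell(z_kz)\big].
\]
Then $P_k(0)=0$, $P_k(\overline z)=\overline{P_k(z)}$, and $\re P_k$ is continuous in $\overline\D$ with $|\re P_k|\leq\pi$. Moreover $(-1)^k\im P_k(rz_k)\to+\infty$ as $r\uparrow1$, whereas $P_k$ is bounded on the segment $[0,z_j]$ for each $j\neq k$. Pick $c_k\in(0,2^{-k}]$ so small that $c_k|P_k|\leq2^{-k}$ on $[0,z_j]$ for all $j<k$. The function $P:=\sum_kc_kP_k$ satisfies (a). For every $j$, the difference $P-c_jP_j$ is bounded on $[0,z_j)$, and this gives (b).
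\end{proof}

\begin{lemma}\label{l:point}
Let $B$ be a disc centred at $z_0\in\partial\D$. Let $W$ be a complex function, continuous in $\overline\D\cap B$ and smooth in $\D\cap B$, with $\overline\partial W\in\cC^{0,1/2}(\overline\D\cap B)$. Assume that, for some real affine function $l$,
\[
\re W(z)=l(z)+O(|z-z_0|^{3/2})\qquad\text{for }z\in\partial\D\cap B .
\]
Then $\partial W(rz_0)$ stays bounded as $r\uparrow1$.
\end{lemma}

\begin{proof}
After shrinking $B$, extend $\overline\partial W$ to a compactly supported function in $\cC^{0,1/2}(\mathbb C)$. Its convolution with $1/(\pi z)$ is locally of class $\cC^{1,1/2}$. Subtracting this convolution and a complex affine function from $W$, we may assume that $W$ is holomorphic and $l=0$. It is then enough to bound $\nabla\re W(rz_0)$.

Let $\chi\in\cC_c^\infty(B)$ be equal to $1$ near $z_0$, and let $\phi$ be the Poisson integral of the boundary values of $\chi\re W$. The harmonic function $\re W-\phi$ vanishes on an arc around $z_0$, so by reflection it is smooth near $z_0$. Differentiating the Poisson kernel, and using $|z-z_0|\leq2|z-rz_0|$ for $z\in\partial\D$, we get
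\[
|\nabla\phi(rz_0)|\leq C\int_{\partial\D}\frac{|z-z_0|^{3/2}}{|z-rz_0|^2}\,|dz|\leq C\int_{\partial\D}|z-z_0|^{-1/2}\,|dz|<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
{\it Step 1 (the domain).} For a small $\eta>0$, define holomorphic functions $G$ and $\Psi$ in $\D$ by
\[
zG'(z)=\eta P(z),\qquad\Psi'=e^G,\qquad G(0)=\Psi(0)=0 .
\]
By Lemma \ref{l:P}(a), $|G'(z)|\leq C\eta(1-|z|)^{-1/4}$. By the Hardy--Littlewood theorem \cite[Theorem 5.1]{Du}, it follows that $G\in\cC^{0,3/4}(\overline\D)$, with $\max|G|=O(\eta)$. In particular $\Psi\in\cC^{1,3/4}(\overline\D)$.

The closed curve $t\mapsto\Psi(e^{it})$ has continuous speed $\exp(\re G(e^{it}))$ and tangent angle $t+\frac\pi2+\im G(e^{it})$. The functions $\partial_t\im G(re^{it})=\eta\re P(re^{it})$ converge uniformly as $r\uparrow1$, so this angle is of class $\cC^1$. Therefore the curve, parametrized by arc length, is of class $\cC^2$, with curvature
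\begin{equation}\label{f:curv}
(1+\eta\re P)\,e^{-\re G}=1+O(\eta).
\end{equation}
We fix $\eta$ so that the curvature takes values in $[1-\omega,1+\omega]$. Since its total turning is $2\pi$, the curve is simple and bounds a convex domain $D$. By the argument principle, $\Psi$ maps $\D$ conformally onto $D$. Moreover $\Psi(\overline z)=\overline{\Psi(z)}$ and $\Psi'(0)=1$, so that $D$ is symmetric about the real axis and $\Psi(\Gamma)=\partial D\cap\{x_2>0\}$. Set
\[
\Omega:=\big\{(x_1,x')\in\R\times\R^{N-1}\ :\ x_1+i|x'|\in D\big\}.
\]
This is a convex domain of class $\cC^2$; on the axis, we use that $x'\mapsto\varphi(|x'|)$ is of class $\cC^2$ whenever $\varphi$ is an even $\cC^2$ function. One principal curvature of $\partial\Omega$ is the curvature of $\partial D$. Off the axis, the other ones equal $\sin\vartheta/x_2$, where $\vartheta\in(0,\frac\pi2]$ is the angle between the normal line and the axis. We have $x_2=\int_0^\vartheta\varrho(t)\cos t\,dt$, with $\varrho$ the radius of curvature of $\partial D$ along the arc which starts from the axis. Hence these curvatures lie in $[1-\omega,1+\omega]$ as well.

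\medskip
{\it Step 2 (the boundary condition in complex form).} Fix any $\beta>0$, and let $u$ be the Robin ground state or the Robin torsion function of $\Omega$. By uniqueness, $u$ is invariant under orthogonal transformations of $x'$. The function $v(x_1,x_2):=u(x_1,x_2,0,\dots,0)$ is positive, belongs to $\cC^{1,3/4}(\overline D)$, and satisfies $\partial_\nu v=-\beta v$ on $\partial D$. In $D\cap\{x_2>0\}$ it solves
\[
\Delta v=-\lambda v-f-(N-2)\,\frac{\partial_2v}{x_2}\,.
\]
Hence $\Delta v$ is of class $\cC^{0,3/4}$ up to the boundary near each point of $\Psi(\Gamma)$. Set $F:=2(\partial v)\circ\Psi\in\cC^{0,3/4}(\overline\D)$, so that
\begin{equation}\label{f:F}
(\nabla v)\circ\Psi=\overline F,\qquad\overline\partial F=\tfrac12\,\overline{\Psi'}\,(\Delta v)\circ\Psi,\qquad\partial F=2\,\Psi'\,(\partial^2v)\circ\Psi .
\end{equation}
For $z\in\Gamma$, the outer normal at $\Psi(z)$ is $\nu=ze^{i\im G(z)}$, and $\tau:=i\nu$ is the unit tangent. With $v$ and its derivatives evaluated at $\Psi(z)$, the Robin condition gives
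\begin{equation}\label{f:Fnu}
F\nu=\partial_\nu v-i\,\partial_\tau v=-\beta v\,(1+iq),\qquad\text{where }q:=\frac{\partial_\tau v}{\beta v}\in\cC^{0,3/4}(\Gamma).
\end{equation}
In particular $F\neq0$ on $\Gamma$. Near any $z_0\in\Gamma$ we may thus choose branches of the logarithm and define
\[
W_1:=\log F,\qquad W_2:=W_1+G+\log z .
\]
By \eqref{f:F}, $\overline\partial W_1=\overline\partial W_2=\overline\partial F/F$ is of class $\cC^{0,3/4}$ up to the boundary near $z_0$. By \eqref{f:Fnu}, on an arc around $z_0$ we have
\begin{equation}\label{f:W}
\re W_1=\log(\beta v\circ\Psi)+\tfrac12\log(1+q^2),\qquad\im W_2=\arctan q+\text{const}.
\end{equation}
Note that $\log(\beta v\circ\Psi)\in\cC^{1,3/4}(\overline\D)$.

\medskip
{\it Step 3 ($q$ is not constant on any arc).} Assume that $q$ is constant on an open arc of $\Gamma$, and pick $z_0\in\Gamma_+$ in this arc. By \eqref{f:W}, Lemma \ref{l:point} applies to $W_1$ and to $-iW_2$. Then $G'=\partial W_2-\partial W_1-1/z$ is bounded at $rz_0$ as $r\uparrow1$. This contradicts $z_0\in\Gamma_+$.

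\medskip
{\it Step 4 (blow-up of the curvature of the level lines).} Let an open arc of $\Gamma$ be given. On this arc $q$ is continuous and not constant, so there is a subarc on which $q(1-q^2)$ is everywhere positive or everywhere negative. By Lemma \ref{l:P}(b), the subarc contains a point $z_0$ such that, with $q_0:=q(z_0)$,
\begin{equation}\label{f:sign}
q_0(1-q_0^2)\,\im P(rz_0)\to+\infty\qquad\text{as }r\uparrow1 .
\end{equation}
The derivative of $t\mapsto\frac12\log(1+t^2)-q_0\arctan t$ vanishes at $t=q_0$, and $|q(z)-q_0|^2\leq C|z-z_0|^{3/2}$. Hence \eqref{f:W} gives, on $\Gamma$ near $z_0$,
\[
\re(W_1+iq_0W_2)=\log(\beta v\circ\Psi)+\text{const}+O(|z-z_0|^{3/2}).
\]
By Lemma \ref{l:point}, $(1+iq_0)\,\partial W_1+iq_0G'$ is bounded at $z=rz_0$ as $r\uparrow1$. Since $zG'=\eta P$ and $\re P$ is bounded, this means that
\begin{equation}\label{f:dW}
z\,\partial W_1(z)=\frac{\eta\,q_0}{1+iq_0}\,\im P(z)+O(1)\qquad\text{for }z=rz_0,\ r\uparrow1 .
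\end{equation}

At the point $\Psi(z)$, consider the unit vector $\xi:=i\,\overline{F(z)}/|F(z)|$, which is orthogonal to $\nabla v$. Since $\xi^2=-\overline F/F$, by \eqref{f:F} we have
\[
v_{\xi\xi}=\tfrac12\Delta v+\re\big(2\,\xi^2\,\partial^2v\big)=\tfrac12\Delta v-\re\Big(\frac{\overline F}{z\Psi'}\;z\,\partial W_1\Big).
\]
At $z_0$ we have $z\Psi'=|\Psi'|\,\nu$. So, by \eqref{f:Fnu}, the continuous function $\overline F/(z\Psi')$ takes at $z_0$ the value $-\beta v\,(1-iq_0)/|\Psi'|$. Inserting \eqref{f:dW}, we obtain
\[
\lim_{r\uparrow1}\frac{v_{\xi\xi}(\Psi(rz_0))}{\im P(rz_0)}=\frac{\eta\,\beta\,v(\Psi(z_0))}{|\Psi'(z_0)|}\cdot\frac{q_0(1-q_0^2)}{1+q_0^2}\,.
\]
By \eqref{f:sign}, $v_{\xi\xi}(\Psi(rz_0))\to+\infty$. Thus, for $r$ close to $1$, at the point $y=\Psi(rz_0)\in D$ we have $v_\xi=0$ and $v_{\xi\xi}>0$. Consequently $v(y\pm t\xi)>v(y)$ for small $t>0$, and some superlevel set of $u$ contains the two points $y\pm t\xi$ but not their midpoint.

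The arc was arbitrary, so such triples of points exist in every neighbourhood of every point of $\partial D\cap\{x_2\geq0\}$. By the symmetry of $u$, they exist in every ball centred on $\partial\Omega$.
\end{proof}

\begin{remark}\label{r:smooth}
For $r<1$, let $\Omega_r$ be the domain obtained as in Step 1 from $\Psi(r\D)$. It is smooth and convex. By the computation leading to \eqref{f:curv}, its principal curvatures lie in $[1-2\omega,1+2\omega]$ for $r$ close to $1$. For fixed $\beta$, the Robin ground states of $\Omega_r$ converge locally uniformly to that of $\Omega$ as $r\uparrow1$ \cite[Proposition 3.2]{ACH}, so they eventually have a non-convex superlevel set. Therefore, even for smooth uniformly convex domains, the log-concavity threshold cannot be bounded in terms of the dimension, the diameter, and two-sided positive bounds on the principal curvatures.
\end{remark}

\section{Appendix: Concavity estimates for Dirichlet problems}\label{sec:app}

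We prove here the lower bounds used in Section \ref{sec:proofs} for the matrix $H[U]$ defined in \eqref{f:H}. The first one is due to Andrews--Clutterbuck. For the second one we use a maximum principle for the least eigenvalue, in the tradition of \cite{CaFr,KL}. Convexity estimates in terms of the boundary curvature can be found in \cite{MSY}.

\begin{theorem}\label{t:dir}
Let $\Omega\in\cA$.

(i) The Dirichlet ground state satisfies $H[U]\geq\dfrac{\pi^2}{d(\Omega)^2}\,I$ in $\Omega$.

(ii) The Dirichlet torsion function satisfies $H[U]\geq cI$ in $\Omega$, for a constant $c>0$.
\end{theorem}

\begin{proof}
(i) Set $d=d(\Omega)$. By \cite[Theorem 1.5]{AC}, for distinct points $x,y\in\Omega$,
\[
\big(\nabla\log U(y)-\nabla\log U(x)\big)\cdot\frac{y-x}{|y-x|}\leq-\frac{2\pi}{d}\tan\frac{\pi|y-x|}{2d}\,.
\]
(This inequality passes from smooth uniformly convex domains to all bounded convex ones by approximation.) It suffices to divide by $|y-x|$ and let $y\to x$.

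\smallskip
(ii) Let $\mu(x)$ be the least eigenvalue of the matrix
\[
M:=U\,H[U]=-\nabla^2U+\frac{\nabla U\otimes\nabla U}{2U}\,.
\]
We have to show that $\mu\geq cU$.

\medskip
{\it Step 1.} We recall why $\mu>0$ in any bounded convex open set. The function $v:=-\sqrt U$ is convex \cite{Ken}, and it solves $\Delta v=(\frac12+|\nabla v|^2)/(-v)$. The right-hand side is positive, and its reciprocal is convex (indeed linear) in $v$. Under these conditions $\nabla^2v$ has constant rank, by \cite[Theorem 1]{KL}. Fix $y\in\Omega$ and $0<\eta<-v(y)/d(\Omega)^2$. Since $v=0$ on $\partial\Omega$, the function $v-\eta|x-y|^2$ has an interior minimum point, at which $\nabla^2v\geq2\eta I$. Hence the rank is $N$.

\medskip
{\it Step 2.} For every $r>0$ there is $c(r)>0$ such that $\mu\geq c(r)$ in $\{\rho\geq r\}$, for all $\Omega\in\cA$. Otherwise, after translations, there would be convex domains $\Omega_k$ with $B_r(0)\subset\Omega_k\subset B_{\overline d}(0)$ and $\mu_k(0)\to0$. By Blaschke's selection theorem we may assume that $(1-t_k)\Omega_\infty\subset\Omega_k\subset(1+t_k)\Omega_\infty$, where $\Omega_\infty$ is a bounded convex open set containing $B_r(0)$ and $t_k\to0$. By comparison and scaling, the torsion functions $U_k$ converge to $U_\infty$ uniformly in $B_{r/2}(0)$. As $U_k-U_\infty$ is harmonic, the derivatives at $0$ converge too. Then $\mu_\infty(0)=0$, contrary to Step 1.

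\medskip
{\it Step 3.} By \eqref{f:U}, there are constants $K>0$ and $t_0\in(0,1/K]$ such that $K|\nabla U|^2\geq2$ in $\Sigma:=\{0<U<t_0\}$. In $\{U\geq t_0\}$ we have $\rho\geq t_0/C$, so that $\mu\geq c_1$ there, for a constant $c_1>0$ given by Step 2. Fix $c_0>0$ with $2c_0t_0\leq c_1$ and $4c_0t_0<1$, and set $\psi:=c_0(U+KU^2)$. In $\Sigma$ we have
\begin{equation}\label{f:psi}
c_0U\leq\psi\leq2c_0U,\qquad\Delta\psi=c_0\big(2K|\nabla U|^2-1-2KU\big)\geq c_0 .
\end{equation}
Since $U\leq C$, it only remains to prove that $\mu\geq\psi$ in $\Sigma$.

Assume this is false. We have $\mu-\psi\geq0$ on $\{U=t_0\}$, and $\mu-\psi\geq-\psi\to0$ at $\partial\Omega$. So $\mu-\psi$ attains a negative minimum $k$ over $\Sigma$, at a point $y\in\Sigma$. Let $e$ be a unit vector with $M(y)e=\mu(y)e$, and set
\[
\tau:=\frac{U_e(y)}{2U(y)},\qquad\xi(x):=e+\tau(x-y),\qquad Z:=\xi\cdot\nabla U-2\tau U .
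\]
Completing the square, we can write
\[
\pscal{M\xi}{\xi}=Q+\frac{Z^2}{2U},\qquad Q:=-\pscal{\nabla^2U\,\xi}{\xi}+2\tau\,\xi\cdot\nabla U-2\tau^2U .
\]
From $\Delta U=-1$ we get $\Delta Q=2\tau^2-4\tau^2+2\tau^2=0$. At $y$ we have $Z=0$ and $\nabla Z=\nabla^2U\,e-\tau\nabla U=-Me=-\mu e$. Using $0<\mu(y)<\psi(y)$ and \eqref{f:psi}, we obtain
\begin{equation}\label{f:upper}
\Delta\pscal{M\xi}{\xi}(y)=\frac{\mu(y)^2}{U(y)}\leq4c_0^2\,t_0<c_0 .
\end{equation}
On the other hand, $\pscal{M\xi}{\xi}\geq\mu|\xi|^2\geq(\psi+k)|\xi|^2$ in $\Sigma$, with equality at $y$. Hence, at $y$,
\[
\Delta\pscal{M\xi}{\xi}\geq\Delta\big((\psi+k)|\xi|^2\big)=\Delta\psi+4\tau\psi_e+2N\tau^2\mu\geq c_0 ,
\]
because $\tau\psi_e=c_0(1+2KU)\,U_e^2/(2U)\geq0$ at $y$. This contradicts \eqref{f:upper}.
\end{proof}

\end{document}
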